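\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\hyp}{\mu_{{\rm hyp}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Triple correlation for flat tori: a short proof]{A short proof of Poissonian triple correlation on average for flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner, Blomer and Radziwi\l\l\ proved that the triple correlation of the Laplace eigenvalues of a flat torus is Poissonian on average over the torus. We give a short elementary proof, with an error term $O(N^{-1/14})$, that needs neither Fourier analysis nor Kloosterman sums. The main step is to group triples of lattice vectors into $\SL_2(\Z)$-orbits and to bound the contribution of a whole orbit by Heron's formula. We also show that the average must be taken over a bounded family of tori: the formula fails for rectangles that reach into the cusp.
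\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spectrum of a flat torus}
Berry and Tabor \cite{BT} predicted that the energy levels of a generic integrable system look locally like a Poisson process. Flat two-dimensional tori are a basic test case. Their Laplace eigenvalues are the values at integer vectors of positive definite forms
$$q_{\bm\alpha}(m,n)=\alpha_1m^2+\alpha_2mn+\alpha_3n^2 .$$
We identify $q=q_{\bm\alpha}$ with $\bm\alpha\in\R^3$ and put
$$D(q)=4\alpha_1\alpha_3-\alpha_2^2,\qquad Q=\frac{\pi q}{\sqrt{D(q)}},\qquad \dd\hyp=\frac{\dd\alpha_1\,\dd\alpha_2\,\dd\alpha_3}{D(q)^{3/2}} .$$
Let $0<\Lambda_1\le\Lambda_2\le\dots$ be the values of $Q$ at the non-zero vectors of $\Z^2$, where $v$ and $-v$ are counted once. The ellipse $Q\le X$ has area $2X$, so this sequence has mean spacing one. Every torus is represented by a form in
$$\mathcal D=\{\bm\alpha\in\R^3\mid 0\le\alpha_2\le\alpha_1\le\alpha_3\}.$$

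Sarnak \cite{Sa} proved that the pair correlation of the $\Lambda_i$ is Poissonian for almost all $\bm\alpha$. Eskin, Margulis and Mozes \cite{EMM} reached the same conclusion under a Diophantine condition, and Lindenstrauss, Mohammadi and Wang \cite{LMW} obtained a polynomial rate.

\subsection{Triple correlation}
For intervals $I_1,I_2$ let $T_3(\bm\alpha;I_1,I_2;N)$ be $1/N$ times the number of triples of pairwise distinct indices $i,j,k\le N$ with
$$\Lambda_j-\Lambda_i\in I_1,\qquad \Lambda_k-\Lambda_i\in I_2 .$$
The Poisson model predicts the limit $\mu(I_1)\mu(I_2)$, where $\mu$ is Lebesgue measure. Aistleitner, Blomer and Radziwi\l\l\ \cite[Theorem 1]{ABR} confirmed this on average over $\bm\alpha$. To our knowledge theirs is the only proof so far; see \cite[Section 1.1]{KMW} for a recent account of the subject. We prove their theorem again, with a power saving. By a rectangle we mean a product of three intervals.

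\begin{theorem}\label{thm:main}
Let $R\subseteq\mathcal D$ be a bounded rectangle and $J\subset\R$ a finite interval. Then
$$\int_R T_3(\bm\alpha;I_1,I_2;N)\,\dd\hyp(\bm\alpha)=\mu(I_1)\mu(I_2)\hyp(R)+O_{R,J}\big(N^{-1/14}\big)$$
uniformly for all intervals $I_1,I_2\subseteq J$.
\end{theorem}

For comparison, the argument in \cite{ABR} saves $N^{-1/516}$ when all cut-offs are smooth.

The hypothesis on $R$ needs a comment. In the arXiv version of \cite{ABR}, from which we quote, the rectangle is only required to have finite hyperbolic measure. Taken literally this admits unbounded rectangles such as $[1,2]\times[0,1]\times[2,\infty)$, although the proof there uses a compactly supported weight. For such rectangles the formula is false.

\begin{theorem}\label{thm:cusp}
Let $R\subseteq\mathcal D$ be an unbounded rectangle of positive volume, and let $I_1,I_2$ be finite intervals of positive length. Then $\hyp(R)<\infty$, but
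$$\liminf_{N\to\infty}\int_R T_3(\bm\alpha;I_1,I_2;N)\,\dd\hyp(\bm\alpha)>\mu(I_1)\mu(I_2)\hyp(R).$$
\end{theorem}

So Theorem \ref{thm:main} covers every rectangle of positive volume for which the assertion is true. The application to long gaps in \cite{ABR} uses only bounded rectangles and is not affected. Theorem \ref{thm:cusp} plays no part in the proof of Theorem \ref{thm:main}.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
We have to sum, over triples $(v_1,v_2,v_3)$ of integer vectors of length $O(\sqrt N)$, the measure of the set of forms in $R$ that take almost the same value at all three. We sort the triples by their three pairwise determinants $d_1,d_2,d_3$.

Suppose first that none of the $d_i$ is much smaller than $N$. A binary form is determined by its values at three pairwise independent vectors. A bounded displacement of the vectors can therefore be compensated by a small linear change of the form that keeps all three values fixed. This lets us replace the sum over the vectors by an integral, which gives the main term.

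The difficulty is to bound the contribution of the remaining triples. The corresponding step in \cite{ABR} is a lattice point count with many cases, which relies on repeated Poisson summation and on Weil's bound for Kloosterman sums. We use instead that the $d_i$ are invariant under $\SL_2(\Z)$. The sum over a whole orbit of triples unfolds to a single volume in the space of forms. By Heron's formula this volume is $O(|H|^{-1/2})$, where
\begin{equation}\label{eq:H}
H=H(\bd)=(d_1+d_2+d_3)(-d_1+d_2+d_3)(d_1-d_2+d_3)(d_1+d_2-d_3).
\end{equation}
As $H$ is a product of linear forms, the sum over the orbits is easy to estimate. The triples with $d_1d_2d_3H=0$ are so rare that they can be discarded for each form separately.

\subsection{Closing remarks}
The general plan of comparing the sum with its continuous analogue, after removing the nearly degenerate configurations, is that of \cite{ABR}, which builds on \cite{Sa}. Unfolding a sum over tuples of lattice vectors orbit by orbit is the classical idea behind the mean value formulae of Siegel \cite{Si}, Rogers \cite{Ro} and Schmidt \cite{Sc}. In the plane it leads to sums over determinants, see \cite{Sc} and, for higher moments, \cite{Fa}. What we add is the use of unfolding as an upper bound for the nearly degenerate triples, the estimate in Lemma \ref{lem:orbit}, and the direct comparison in Lemma \ref{lem:move}. No result of the papers cited above is used in the proofs.

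\subsection{Notational conventions}
Implied constants may depend on $R$ and $J$, but not on $I_1,I_2$, except in Section \ref{sec:cusp}. We write $[v,w]$ for the determinant of $v,w\in\R^2$, $\|q\|$ for the norm of the coefficient vector of $q$, and $\sigma(r)$ for the sum of the divisors of $r$. A triple $\bv=(v_1,v_2,v_3)\in(\R^2)^3$ is also viewed as a $2\times3$ matrix, and we put
$$\bd(\bv)=(d_1,d_2,d_3)=\big([v_2,v_3],[v_3,v_1],[v_1,v_2]\big),\qquad d_{\min}(\bv)=\min_i|d_i| .$$
Thus $\bd(\bv)$ is the cross product of the two rows of $\bv$. In particular it is orthogonal to them, that is, $d_1v_1+d_2v_2+d_3v_3=0$.

\section{Proof of Theorem \ref{thm:main}: Reduction to triples of vectors}\label{sec:red}

We may assume that $I_1,I_2$ are non-empty and that $R=A_1\times A_2\times A_3$ has positive volume. The inclusion $R\subseteq\mathcal D$ gives $\alpha_1\ge\sup A_2>0$ and $D\ge3\alpha_1^2$ on $R$. Hence the closure of $R$ is a compact set of positive definite forms, and
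\begin{equation}\label{eq:compact}
D(q)\asymp1,\qquad q(x)\asymp Q(x)\asymp|x|^2\qquad(q\in R,\ x\in\R^2).
\end{equation}
For large $X$ and $\bv\in(\R^2)^3$ define
$$E(\bv)=\{q\in R\mid Q(v_1)\le X,\ \ Q(v_2)-Q(v_1)\in I_1,\ \ Q(v_3)-Q(v_1)\in I_2\}.$$
If $q\in E(\bv)$, then for all $i,j$ we have
\begin{equation}\label{eq:size}
|v_i|\ll\sqrt X,\qquad d_i\ll X,\qquad Q(v_i)-Q(v_j)\ll1 .
\end{equation}
Put
$$S(X)=\frac18\sideset{}{^*}\sum_{\bv}\hyp(E(\bv)),$$
where $\sum^*$ runs over triples of non-zero integer vectors with $v_i\ne\pm v_j$ for $i\neq j$. Then $S(X)$ is the integral over $R$ of the number of triples of distinct indices with $\Lambda_i\le X$, $\Lambda_j-\Lambda_i\in I_1$ and $\Lambda_k-\Lambda_i\in I_2$. Gauss's estimate for the number of lattice points in an ellipse gives $\Lambda_N=N+O(\sqrt N)$ uniformly on $R$. So for a suitable constant $C_0$ and large $N$,
\begin{equation}\label{eq:sandwich}
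S(N-C_0\sqrt N)\le N\int_RT_3(\bm\alpha;I_1,I_2;N)\,\dd\hyp(\bm\alpha)\le S(N+C_0\sqrt N).
\end{equation}
From now on let $\eps=X^{-3/14}$. We split $S(X)$ according to the size of $d_{\min}$.

\begin{prop}\label{prop:small}
We have
$$\sideset{}{^*}\sum_{d_{\min}(\bv)\le\eps X}\hyp(E(\bv))\ll\eps^{1/3}X+X^{1/2}.$$
\end{prop}

\begin{prop}\label{prop:large}
We have
$$\sideset{}{^*}\sum_{d_{\min}(\bv)>\eps X}\hyp(E(\bv))=8\mu(I_1)\mu(I_2)\hyp(R)X+O\big(\eps^{1/2}X+\eps^{-2}X^{1/2}\big).$$
\end{prop}

All error terms are $O(X^{13/14})$, so Theorem \ref{thm:main} follows from \eqref{eq:sandwich}. The propositions are proved in the next two sections. Both rest on using the values of a form at three vectors as coordinates.

\begin{lemma}\label{lem:coord}
Let $\bv\in(\R^2)^3$ with $d_1d_2d_3\ne0$. The linear map
$$q\mapsto(t_1,t_2,t_3)=(q(v_1),q(v_2),q(v_3))$$
on the space $\R^3$ of all binary quadratic forms has determinant $\pm d_1d_2d_3$. Its inverse is given by
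\begin{equation}\label{eq:lagrange}
q(x)=\sum_{i=1}^3t_i\prod_{j\ne i}\frac{[x,v_j]}{[v_i,v_j]},
\end{equation}
and
\begin{equation}\label{eq:heron}
(d_1d_2d_3)^2D(q)=4d_1^2d_2^2t_1t_2-(d_3^2t_3-d_1^2t_1-d_2^2t_2)^2 .
\end{equation}
At $t_1=t_2=t_3=1$ the right-hand side of \eqref{eq:heron} equals $H(\bd)$.
\end{lemma}

\begin{proof}
The determinant is a homogeneous Vandermonde determinant, and the two sides of \eqref{eq:lagrange} agree at $v_1,v_2,v_3$. The vectors $w_i=d_iv_i$ sum to zero, so the form $(m,n)\mapsto q(mw_1+nw_2)$ has coefficients
$$q(w_1),\qquad q(w_3)-q(w_1)-q(w_2),\qquad q(w_2).$$
The value of $D$ at this form is $[w_1,w_2]^2D(q)=(d_1d_2d_3)^2D(q)$. This gives \eqref{eq:heron}, which is Heron's formula for the triangle with sides $w_1,w_2,w_3$. At $t_1=t_2=t_3=1$ the right-hand side factors as $((d_1+d_2)^2-d_3^2)(d_3^2-(d_1-d_2)^2)$, which is \eqref{eq:H}.
\end{proof}

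\section{Proof of Theorem \ref{thm:main}: Small determinants}\label{sec:small}

Here we prove Proposition \ref{prop:small}. In the two degenerate cases we fix $q\in R$ and show that only $O(\sqrt X)$ of the triples in question have $q\in E(\bv)$. Integration over $R$ then shows that they contribute $O(\sqrt X)$.

\subsection{Parallel vectors: $d_1d_2d_3=0$}
Two of the vectors are of the form $aw$ and $bw$, with $w\in\Z^2\setminus\{0\}$ and integers $a,b$ such that $a^2\ne b^2$. By \eqref{eq:size},
$$(|a|+|b|)Q(w)\le|a^2-b^2|Q(w)\ll1 .$$
So these two vectors are bounded, and by \eqref{eq:size} so is the third. There are $O(1)$ such triples.

\subsection{Collinear points: $H=0$}
Replacing $v_i$ by $-v_i$ does not affect $E(\bv)$, and changes the signs of the two determinants $d_j$ with $j\ne i$. We may therefore assume that the vanishing factor in \eqref{eq:H} is $d_1+d_2+d_3=[v_2-v_1,v_3-v_1]$. Then $v_1,v_2,v_3$ are distinct points on a line. In some order they are $p-aw$, $p$, $p+bw$, with $p,w\in\Z^2$, $w\ne0$ and integers $a,b\ge1$. By \eqref{eq:size},
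$$ab(a+b)Q(w)=b\big(Q(p-aw)-Q(p)\big)+a\big(Q(p+bw)-Q(p)\big)\ll a+b,$$
which leaves $O(1)$ choices for $a,b,w$. For each of them, $Q(p+bw)-Q(p)$ is an affine function of $p$ with gradient of length $\gg1$. Since its value is $O(1)$, the point $p$ lies in a strip of bounded width. Such a strip contains $O(\sqrt X)$ integer points with $|p|\ll\sqrt X$.

\subsection{Unfolding}
The group $\Gamma=\SL_2(\Z)$ acts on integer triples by left multiplication, and preserves $\bd(\bv)$.

\begin{lemma}\label{lem:orbit}
If $\bv\in(\Z^2)^3$ satisfies $d_1d_2d_3H\ne0$, then
$$\sum_{\gamma\in\Gamma}\hyp(E(\gamma\bv))\ll|H|^{-1/2}.$$
\end{lemma}

\begin{proof}
There is a constant $B=B(R,J)$ such that, for every $q\in E(\gamma\bv)$, the form $q\circ\gamma$ lies in
$$F=\{f\in\R^3\mid |D(f)|\le B,\ \ |f(v_2)-f(v_1)|\le B,\ \ |f(v_3)-f(v_1)|\le B\}.$$
The linear map $q\mapsto q\circ\gamma$ is an automorphism of the lattice of integral forms, so it preserves Lebesgue measure. Moreover, each form lies in $O(1)$ of the sets $R\circ\gamma$. Indeed, if $q$ and $q\circ\gamma$ both lie in $R$, then the columns of $\gamma$ are bounded by \eqref{eq:compact}. As $\hyp$ has bounded density on $R$, the sum in the lemma is $\ll{\rm vol}(F)$.

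We estimate this volume in the coordinates $s,x,y$ given by
$$f(v_1)=s,\qquad f(v_2)=s+x,\qquad f(v_3)=s+y .$$
By Lemma \ref{lem:coord} the volume element is $|d_1d_2d_3|^{-1}\,\dd s\,\dd x\,\dd y$, and for fixed $x,y$ the quantity $D(f)$ is a quadratic polynomial in $s$ with leading coefficient $A=H/(d_1d_2d_3)^2$. The inequality $|D(f)|\le B$ forces $s$ to lie within $(B/|A|)^{1/2}$ of one of the two complex roots of this polynomial. Since $|x|,|y|\le B$, we obtain
$${\rm vol}(F)\ll|d_1d_2d_3|^{-1}|A|^{-1/2}=|H|^{-1/2}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:count}
Let $\bd\in\Z^3\setminus\{0\}$ and $r=\gcd(d_1,d_2,d_3)$. The triples $\bv\in(\Z^2)^3$ with $\bd(\bv)=\bd$ form $\sigma(r)$ orbits under $\Gamma$.
\end{lemma}

\begin{proof}
The plane lattice $\Z^3\cap\bd^\perp$ has covolume $|\bd|/r$. So two integer vectors have cross product $\bd$ exactly when they are a suitably oriented basis of a sublattice of index $r$ in it. There are $\sigma(r)$ such sublattices, and the bases of each with a given orientation form one $\Gamma$-orbit.
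\end{proof}

\subsection{Summing over the orbits}
The polynomial $H$ is symmetric and even in each variable. We may thus restrict to vectors $\bd$ with positive entries and $d_1\le\eps X$. Write $\bd=r\mathbf e$ with $r=\gcd(d_1,d_2,d_3)$, so that $H(\bd)=r^4H(\mathbf e)$. By \eqref{eq:size} and Lemmas \ref{lem:orbit} and \ref{lem:count}, the non-degenerate triples contribute
\begin{equation}\label{eq:orbitsum}
\ll\sum_{r\le\eps X}\frac{\sigma(r)}{r^2}\sum_{\substack{1\le e_1\le\eps X/r,\ \ 1\le e_2,e_3\ll X/r\\ H(\mathbf e)\ne0}}|H(\mathbf e)|^{-1/2}.
\end{equation}
The non-zero integers $\ell_i=e_1+e_2+e_3-2e_i$ $(i=1,2,3)$ determine $\mathbf e$, and $|\ell_i|\le e_1+e_2+e_3\ll X/r$. Hence
$$|H(\mathbf e)|^{-1/2}=\big((e_1+e_2+e_3)|\ell_1\ell_2\ell_3|\big)^{-1/2}\le|\ell_1\ell_2\ell_3|^{-2/3}.$$
Since $\ell_2+\ell_3=2e_1$, there are at most $\eps X/r$ values of $\ell_3$ for each $\ell_2$. The sum of $|\ell|^{-2/3}$ over any $n$ distinct non-zero integers is $O(n^{1/3})$. So the inner sum in \eqref{eq:orbitsum} is $\ll(\eps X/r)^{1/3}(X/r)^{2/3}$, and \eqref{eq:orbitsum} is
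$$\ll\eps^{1/3}X\sum_{r\ge1}\frac{\sigma(r)}{r^3}=\zeta(2)\zeta(3)\,\eps^{1/3}X .$$
This proves Proposition \ref{prop:small}.

\section{Conclusion of the proof of Theorem \ref{thm:main}: Large determinants}\label{sec:large}

It remains to prove Proposition \ref{prop:large}. The conditions in $\sum^*$ are now automatic. Put $\eta=\eps^{-2}X^{-1/2}=X^{-1/14}$ and $\delta=C\eta$, where $C=C(R,J)$ is a sufficiently large constant. Let $R^\pm,I_1^\pm,I_2^\pm$ arise from $R,I_1,I_2$ by moving all endpoints outwards ($+$) or inwards ($-$) by $\delta$; a shrunken interval may be empty. Define $E^\pm(\bu)$ in the same way as $E(\bu)$, with $R^\pm$, $(1\pm\delta)X$, $I_1^\pm$, $I_2^\pm$ in place of $R$, $X$, $I_1$, $I_2$.

\begin{lemma}\label{lem:move}
If $X$ is large, $d_{\min}(\bv)>\eps X$ and $\bu\in\bv+[0,1)^6$, then
$$(1-\delta)\hyp(E^-(\bu))\le\hyp(E(\bv))\le(1+\delta)\hyp(E^+(\bu)).$$
\end{lemma}

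\begin{proof}
The implied constants in this proof do not depend on $C$. We may assume that $E(\bv)$ or $E^-(\bu)$ is non-empty. Then $|u_i|,|v_i|\ll\sqrt X$, so that
\begin{equation}\label{eq:dclose}
\bd(\bu)=\bd(\bv)+O(\sqrt X),
\end{equation}
and in particular $d_{\min}(\bu)\ge\eps X/2$. By Lemma \ref{lem:coord} there is a linear automorphism $q\mapsto q'$ of $\R^3$ such that
$$q'(u_i)=q(v_i)\qquad(i=1,2,3).$$
The form $q'-q$ takes the value $q(v_i)-q(u_i)\ll\sqrt X\|q\|$ at $u_i$. Applying \eqref{eq:lagrange} to this form and the triple $\bu$, we get
$$\|q'-q\|\ll\sqrt X\|q\|\cdot\frac{X}{(\eps X)^2}=\eta\|q\| .$$
Thus our map and its inverse differ from the identity by $O(\eta)$. In a fixed small neighbourhood of $R$ they move points by $O(\eta)$, and they change $D$ and $\hyp$ by factors $1+O(\eta)$. For the normalized forms this gives
$$Q'(u_i)=\lambda Q(v_i),\qquad\lambda=\sqrt{D(q)/D(q')}=1+O(\eta).$$
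The factor $\lambda$ is the same for all three $i$. So the differences $Q(v_i)-Q(v_1)$ are also multiplied by $\lambda$, and when they are bounded they change by only $O(\eta)$. For $C$ large enough, the map therefore sends $E(\bv)$ into $E^+(\bu)$, and its inverse sends $E^-(\bu)$ into $E(\bv)$. The lemma follows.
\end{proof}

We integrate the inequalities of Lemma \ref{lem:move} over $\bu\in\bv+[0,1)^6$ and sum over the integer triples with $d_{\min}(\bv)>\eps X$. The cubes are disjoint. As in \eqref{eq:dclose}, they cover every $\bu$ with $E^-(\bu)\neq\emptyset$ and $d_{\min}(\bu)>2\eps X$. So the sum in Proposition \ref{prop:large} lies between
\begin{equation}\label{eq:integrals}
(1-\delta)\int_{d_{\min}(\bu)>2\eps X}\hyp(E^-(\bu))\,\dd\bu\qquad\text{and}\qquad(1+\delta)\int_{\R^6}\hyp(E^+(\bu))\,\dd\bu .
\end{equation}

To evaluate these integrals we fix $q\in R^\pm$ and integrate over $\bu$ first. Choose $g\in\SL_2(\R)$ with $Q(gx)=\frac\pi2|x|^2$, and write
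$$u_i=\sqrt{2t_i/\pi}\;g\binom{\cos\theta_i}{\sin\theta_i},\qquad t_i\ge0,\quad0\le\theta_i<2\pi .$$
Then
$$Q(u_i)=t_i,\qquad\dd u_i=\frac{\dd t_i\,\dd\theta_i}{\pi},\qquad|[u_i,u_j]|=\frac2\pi\sqrt{t_it_j}\,|\sin(\theta_i-\theta_j)| .$$
The condition $q\in E^\pm(\bu)$ reads $t_1\le(1\pm\delta)X$, $t_2-t_1\in I_1^\pm$, $t_3-t_1\in I_2^\pm$. It defines a set of $(t_1,t_2,t_3)\in[0,\infty)^3$ of volume $\mu(I_1)\mu(I_2)X+O(\delta X)$, and the angles contribute a factor $8$. Since $\hyp(R^\pm)=\hyp(R)+O(\delta)$, we obtain
$$\int_{\R^6}\hyp(E^\pm(\bu))\,\dd\bu=8\mu(I_1)\mu(I_2)\hyp(R)X+O(\delta X).$$
Finally, if $d_{\min}(\bu)\le2\eps X$, then either $t_i\le\eps^{1/2}X$ for some $i$, or $|\sin(\theta_i-\theta_j)|\le\pi\eps^{1/2}$ for some $i\ne j$. Each alternative contributes $O(\eps^{1/2}X)$ to the last integral. Hence both expressions in \eqref{eq:integrals} equal
$$8\mu(I_1)\mu(I_2)\hyp(R)X+O(\delta X+\eps^{1/2}X).$$
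This proves Proposition \ref{prop:large}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:cusp}}\label{sec:cusp}

In this section implied constants depend on $R,I_1,I_2$, and $N$ is large. Write $R=A_1\times A_2\times A_3$. From $0<\sup A_2\le\inf A_1$ and $\sup A_1\le\inf A_3$ we see that $\alpha_1\asymp1$ and $\alpha_2\ll1$ on $R$, and that $A_3$ is a half-line. Hence $D\asymp\alpha_3$ and $\hyp(R)<\infty$.

Choose $L>0$ with $I_1,I_2\subseteq[-L,L]$, and put
$$\kappa=\frac{\pi\alpha_1N^2}{\sqrt D},\qquad R_N=\{\bm\alpha\in R\mid3L\le\kappa\le6L\}.$$
For fixed $\alpha_1,\alpha_2$, the condition defining $R_N$ restricts $\alpha_3$ to an interval of length $\asymp N^4$ on which $\alpha_3\asymp N^4$. Thus $\hyp(R_N)\asymp N^{-2}$.

Let $\bm\alpha\in R_N$. For $n\ne0$ we have $Q(m,n)\ge\pi\sqrt D/(4\alpha_1)\gg N^2$, whereas $Q(m,0)=\kappa(m/N)^2$. Therefore $\Lambda_i=\kappa(i/N)^2$ for $i\le N$. These numbers run through $[0,\kappa]$ with gaps $O(1/N)$. So $\gg N$ of them lie in $[L,2L]$, and for each such $\Lambda_i$ the two intervals $\Lambda_i+I_1,\Lambda_i+I_2\subseteq[0,\kappa]$ also contain $\gg N$ of them. Discarding the $O(N^2)$ triples with a repeated index, we get $T_3(\bm\alpha;I_1,I_2;N)\gg N^2$. The integral of $T_3$ over $R_N$ is thus at least a constant $c>0$.

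Any fixed bounded rectangle $R'\subset R$ is disjoint from $R_N$ for large $N$. By Theorem \ref{thm:main}, the limit inferior in Theorem \ref{thm:cusp} is therefore at least $\mu(I_1)\mu(I_2)\hyp(R')+c$. Since $c$ does not depend on $R'$, letting $R'$ increase to $R$ completes the proof. \qed

\begin{thebibliography}{LMW}

\bibitem[ABR]{ABR} C. Aistleitner, V. Blomer, M. Radziwi\l\l, \emph{Triple correlation and long gaps in the spectrum of flat tori}, J. Eur. Math. Soc. \textbf{26} (2024), 41--74; arXiv:1809.07881.

\bibitem[BT]{BT} M. Berry, M. Tabor, \emph{Level clustering in the regular spectrum}, Proc. Roy. Soc. London A \textbf{356} (1977), 375--394.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis, S. Mozes, \emph{Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular $2$-tori}, Ann. of Math. \textbf{161} (2005), 679--725.

\bibitem[Fa]{Fa} S. Fairchild, \emph{A higher moment formula for the Siegel--Veech transform over quotients by Hecke triangle groups}, arXiv:1901.10115.

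\bibitem[KMW]{KMW} W. Kim, J. Marklof, M. Welsh, \emph{Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for $3$-tori}, arXiv:2601.03209.

\bibitem[LMW]{LMW} E. Lindenstrauss, A. Mohammadi, Z. Wang, \emph{Quantitative equidistribution and the local statistics of the spectrum of a flat torus}, J. Anal. Math. \textbf{151} (2023), 181--234.

\bibitem[Ro]{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Values at integers of binary quadratic forms}, in: Harmonic analysis and number theory (Montreal, 1996), CMS Conf. Proc. \textbf{21}, Amer. Math. Soc., 1997, 181--203.

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. \textbf{95} (1960), 516--529.

\bibitem[Si]{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

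\end{thebibliography}

\end{document}
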